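\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dslt}{\hat\alpha_t'}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp H\"older exponents for fBm self-intersection local time and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the H\"older exponents, in space and in time, of the self-intersection local time of one-dimensional fractional Brownian motion and of its derivatives, for every Hurst parameter $H$. After the removal of finitely many explicit terms that are singular at the origin, the spatial regularity is exactly $1/H-1/2$, and the endpoint almost surely fails. In particular, the renormalized derivative is jointly continuous for all $H<2/3$, as conjectured by Jung and Markowsky.
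\end{abstract}

{\bf Key words:} Self-intersection local time, Fractional Brownian motion, H\"older continuity, Renormalization, Hermite process.

{\bf AMS Subject classification:} 60G22, 60J55, 60G17

\section{Introduction}

Let $B$ be a real fractional Brownian motion (FBM) with Hurst parameter $H\in(0,1)$, and let $\DD_t=\{(r,s):0<r<s<t\}$. The self-intersection local time of $B$ and its derivative are given formally by
\begin{align*}
\alpha_t(y)&=\iint_{\DD_t}\delta(B_s-B_r-y)\,dr\,ds,\\
\dslt(y)&=-\iint_{\DD_t}\delta'(B_s-B_r-y)\,dr\,ds.
\end{align*}
To give them a meaning, one replaces $\delta$ by the centered Gaussian density $f_\eps$ of variance $\eps$ and lets $\eps\to0$. The derivative was introduced for Brownian motion by Rosen \cite{Rosen}, who showed that it becomes continuous after renormalization.

For general $H$, Jung and Markowsky \cite{JM} proved that $\alpha$ is jointly H\"older continuous of every order below $1-H$, and of every order below $\min(1/H-1,1)$ in $y$. For $H<1/2$ they obtained the orders $1-2H$ and $\min(1/H-2,1)$ for $\hat\alpha'$, together with all moments and an occupation-time formula. When $1/2<H<2/3$ the mean of $\dslt(y)$ is unbounded near $y=0$, and they conjectured that a deterministic renormalization restores continuity.

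Yu \cite{Yu} extended their theorem to the $k$-th derivative under the condition $H<1/(k+1)$, with orders below $\min(1/H-k-1,1)$ in space and $1-(k+1)H$ in time. Exponential integrability under the same condition is proved in \cite{DMWY}. In the larger range $H<2/(2k+1)$, the centered $k$-th derivative is known to exist in $L^2$ at $y=0$, by \cite{Yu} for odd $k$ and by Das and Markowsky \cite{DM} for even $k$. For $H\ge2/3$ the approximations of $\dslt(0)$ diverge and have Gaussian limits after rescaling \cite{JN17,Yu}.

Here we prove joint continuity and the existence of all moments in the whole range $H<2/(2k+1)$, and we identify the H\"older exponents, including what happens at the endpoints. The spatial exponents in \cite{JM,Yu} turn out to be those of an explicit singularity at $y=0$. The remainder is smoother by exactly half a derivative.

To state this, let $L_t^x$ be the jointly continuous local time of $B$ \cite{Berman}. We use the version
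\[
\alpha_t(y)=\int_0^t\Lambda_s(y)\,ds,\qquad \Lambda_s(y):=L_s^{B_s-y}.
\]
It is the continuous density of the image of Lebesgue measure on $\DD_t$ under $(r,s)\mapsto B_s-B_r$. Thus $\dslt(y)=\lim_{\eps\to0}f_\eps'*\alpha_t(y)$ whenever the limit exists. Put
\[
\ka=\frac1H-\frac12,\qquad \beta_k=\frac{3-H}2-kH,\qquad Q=\Big\lfloor\frac{H}{2-2H}\Big\rfloor .
\]
For $0\le q\le Q$ define
\begin{align*}
g_q(y)&=\frac{(-1)^q}{q!}\int_0^1u^qf^{(q)}_{u^{2H}}(y)\,du,\\
Z_t^q&=\lim_{u\downarrow0}\,u^{-q}\int_0^t\wick{(B_s-B_{s-u})^q}\,ds,
\end{align*}
where $B$ is two-sided and the colons denote Wick powers. The limit exists in $L^2$ and has a continuous version (Lemma \ref{hermite}). We have $Z^0_t=t$ and $Z^1_t=B_t$, and in general $Z^q$ is a multiple of the Hermite process of order $q$ \cite{Taqqu79}.

The function $g_q$ is bounded, continuous and integrable. Moreover,
\begin{equation}\label{gq}
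g_q(y)=c_q\sgn(y)^q\,|y|^{(q+1)(1/H-1)}+\text{a smooth function},\qquad c_q\ne0,
\end{equation}
with an extra factor $\log|y|$ in the first term when $(q+1)/H$ is an odd integer. This follows from the series for the incomplete gamma function, because $\int_0^1u^qf_{u^{2H}}(y)du$ is a multiple of $|y|^\nu\Gamma(-\nu/2,y^2/2)$ with $\nu=(q+1)/H-1$. The indices $q\le Q$ are those for which the exponent in \eqref{gq} is at most $\ka$.

Define the remainder $R$ by
\begin{equation}\label{expansion}
\alpha_t(y)=\sum_{q=0}^Qg_q(y)Z_t^q+R_t(y).
\end{equation}
For $H<2/3$ we have $Q=0$, so that $R_t=\alpha_t-tg_0$.

\begin{theorem}\label{main}
Let $0<H<1$, let $k$ be an integer with $0\le k<\ka$, and let $a,b\in(0,1]$.
\begin{itemize}
\item[(i)] Almost surely $R_t^{(k)}(y)=\partial_y^kR_t(y)$ exists and is continuous on $[0,\infty)\times\R$. It is the locally uniform limit of $f_\eps^{(k)}*R_t(y)$, a.s.\ and in $L^p(\Omega)$ for all $p<\infty$.

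\item[(ii)] If $a<\ka-k$, then a.s.\ $R^{(k)}$ is H\"older continuous of order $a$ in $y$, uniformly on compact sets of $(t,y)$. If $a\ge\ka-k$, then for each $t>0$ and $y\in\R$,
\[
\limsup_{z\to y}\frac{|R_t^{(k)}(z)-R_t^{(k)}(y)|}{|z-y|^a}=\infty\quad\text{a.s.\ on }\{\alpha_t(y)>0\}.
\]

\item[(iii)] Let $H<2/3$, which is automatic if $k\ge1$. If $b<\beta_k$, then a.s.\ $R^{(k)}$ is H\"older continuous of order $b$ in $t$, uniformly on compact sets of $(t,y)$. If $b\ge\beta_k$, then for each $t>0$ and $y\in\R$, a.s.\ on $\{\Lambda_t(y)>0\}$, this uniform H\"older condition fails in every neighborhood of $(t,y)$. If in addition $\beta_k<1$, it already fails with $y$ fixed:
\[
\limsup_{h\downarrow0}\frac{|R_{t+h}^{(k)}(y)-R_t^{(k)}(y)|}{h^b}=\infty\quad\text{a.s.\ on }\{\Lambda_t(y)>0\}.
\]
\end{itemize}
The H\"older constants in (ii) and (iii) have moments of all orders.
\end{theorem}

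Some positivity condition is needed in (ii) and (iii), since $\alpha_t$ has compact support. By continuity, a.s.\ $\alpha$ and $\Lambda$ are positive at some rational points $(t,y)$ with $y\ne0$. The exponents are therefore sharp with probability one. As the $g_q$ are smooth off the origin, $\ka$ is also the exact spatial regularity of $\alpha_t$ itself on $\R\setminus\{0\}$. For the two processes of \cite{JM} we obtain the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] For every $H$, $\alpha$ is locally Lipschitz in $t$ and locally H\"older continuous in $y$ of the endpoint order $\min(1/H-1,1)$.
\item[(ii)] Let $H<2/3$. Then $\dslt(y)$ exists a.s.\ and in every $L^p(\Omega)$, $p<\infty$. The processes
\[
\dslt(y)-\E[\dslt(y)]\qquad\text{and}\qquad \dslt(y)-t\,\E[\hat\alpha_1'(y)]
\]
are a.s.\ jointly continuous. For $a,b\in(0,1]$, they are locally H\"older continuous of order $a$ in $y$ if and only if $a<\frac1H-\frac32$, and of order $b$ in $t$ if and only if $b<\frac32(1-H)$. Almost surely, for all $t$ and all $g\in C^1$,
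\begin{equation}\label{occ}
\iint_{\DD_t}g'(B_s-B_r)\,dr\,ds=-\int_\R g(y)\dslt(y)\,dy.
\end{equation}
\item[(iii)] If $H\ge2/3$ and $t>0$, then a.s.\ $\alpha_t$ is not Lipschitz on any open interval on which it is not identically zero.
\end{itemize}
\end{corollary}

Part (ii) proves the conjecture of \cite{JM}. The counterterm is printed there as $t\E[\dslt(y)]$. It agrees with both of ours at $t=1$. For other $t$ it must be read as one of them, since $(1-t)\E[\dslt(y)]$ is unbounded near $0$. For $H<1/2$, part (ii) raises the time exponent of $\hat\alpha'$ from $1-2H$ to $\min(\frac32(1-H),1)$. At $H=1/2$ it gives $3/4$, in agreement with the $4/3$-variation found by Rogers and Walsh (see \cite{Rosen}).

Our upper bounds follow a route suggested in the appendix of \cite{JM}. As in \cite{Rosen}, and as in the method of Varadhan and Le Gall, the triangle $\DD_t$ is cut into dyadic squares. The spatial exponent $1/H-3/2$ is obtained in \cite{JM} for a single square, and the obstacle identified there is the dependence between squares. Lemma \ref{sum} removes this obstacle. It is related to the moment bounds of Taqqu \cite{Taqqu77} and of Bardet and Surgailis \cite{BS}, but applies to functionals of whole pieces of the path. The dominance of low Wiener chaoses for large $H$, which underlies \eqref{expansion}, was observed in the limit theorems of Jaramillo and Nualart \cite{JN17,JN19}. Our lower bounds come from mixed Gaussian limits of moments, in the spirit of \cite{CLMR} for Brownian local time and \cite{HNX} for additive functionals of FBM.

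Section 2 contains the proofs. The appendix extends the upper bounds to higher dimensions.

\section{Proofs}

Fix $T\ge1$. Throughout, $0\le t\le t+h\le T$, $n$ is an even positive integer, $p\ge2$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, where $\Omega$ carries the $\sigma$-field generated by $B$. Constants $c,C>0$ do not depend on $t,h,y$ or on the frequency $\la$ introduced below.

We use two standard facts. The first is local nondeterminism (\cite{Berman}; see \cite[Section 2]{Yu} for this form): for $z_1<\dots<z_N$,
\begin{equation}\label{lnd}
\Var\Big(\sum_{j<N}u_j(B_{z_{j+1}}-B_{z_j})\Big)\ge c_{H,N}\sum_{j<N}u_j^2(z_{j+1}-z_j)^{2H}.
\end{equation}
For the second, let $J_q$ be the projection on the $q$-th Wiener chaos, and let $T_\rho=\sum_q\rho^qJ_q$ be the Mehler operator. These operators commute with conditioning on a Gaussian subspace, and $T_\rho$ is a contraction of every $L^r$, $r\ge1$, when $0\le\rho\le1$. Nelson's hypercontractive inequality states that
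\begin{equation}\label{hyper}
\|T_\rho F\|_p\le\|F\|_2\quad\text{for }\rho=(p-1)^{-1/2}.
\end{equation}
In particular $\|J_qF\|_p\le C\|F\|_2$. See \cite[Chapters 4 and 5]{Janson}.

Call a nonzero real function $\phi$ \emph{admissible} if $\hat\phi\in C_c^\infty(\R\setminus\{0\})$. Derivatives of admissible functions are admissible. For $\la\ge1$ and $A\subset\DD_T$ put
\[
\tau=\la^{-1/H},\qquad\phi_\la(x)=\la\phi(\la x),\qquad X(A)=\iint_A\phi_\la(y-B_s+B_r)\,dr\,ds.
\]
Then $X(\DD_t)=\phi_\la*\alpha_t(y)$. Note that $\la^{-\ka}=\la^{1/2}\tau$ and that $\la\tau\to0$ as $\la\to\infty$. By Fourier inversion,
\begin{equation}\label{moment}
\E[X(A)^n]=\frac1{(2\pi)^n}\int_{A^n}\int_{\R^n}\prod_{l=1}^n\hat\phi(\xi_l/\la)\;\E\big[e^{i\sum_l\xi_l(y-B_{s_l}+B_{r_l})}\big]\,d\vec\xi\,d\vec r\,d\vec s.
\end{equation}

As in \cite{JM}, fix an ordering $z_1<\dots<z_{2n}$ of the points $r_l,s_l$. Let $x_j=z_{j+1}-z_j$ be the length of the $j$-th gap, and let $u_j$ be the sum of the $\xi_l$ for which $[r_l,s_l]$ contains that gap. By \eqref{lnd}, the expectation in \eqref{moment} has modulus at most
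\begin{equation}\label{gaps}
\exp\Big(-c\sum_{j=1}^{2n-1}u_j^2x_j^{2H}\Big).
\end{equation}
Each gap is integrated by means of
\begin{equation}\label{w}
\int_0^Le^{-cu^2x^{2H}}dx\le Cw_L(u),\qquad w_L(u):=\min(L,|u|^{-1/H}),
\end{equation}
and we have $\int_\R w_L(u)\,du=CL^{1-H}$.

Let $2c_0$ be the distance from $0$ to the support of $\hat\phi$. Call the $j$-th gap \emph{low} if $|u_j|<c_0\la$ and \emph{high} otherwise. With $u_0=u_{2n}=0$, each difference $u_j-u_{j-1}$ equals some $\pm\xi_l$. Hence, on the support of the integrand,
\begin{equation}\label{alternate}
\text{the first and last gaps are high, and no two adjacent gaps are low.}
\end{equation}

\begin{lemma}\label{rect}
Let the interval $I$ lie to the left of the interval $I'$, possibly sharing an endpoint with it. With $L=|I|/\tau$ and $L'=|I'|/\tau$,
\[
\|X(I\times I')\|_p\le C\la\tau^2\min(L,L^{(1-H)/2})\min(L',L'^{1/2}).
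\]
\end{lemma}

\begin{proof}
By self-similarity we may take $\la=\tau=1$, provided we allow intervals of any length. We may also take $p=n$. In \eqref{moment} all the $r_l$ precede all the $s_l$, and the middle gap satisfies
\[
2x_n^{2H}\ge(\sup I-z_n)^{2H}+(z_{n+1}-\inf I')^{2H}.
\]
By \eqref{gaps} and \eqref{w}, each ordering contributes at most
\[
C\int_{(\operatorname{supp}\hat\phi)^n}\prod_{j=1}^nw_L(u_j)\prod_{j=n}^{2n-1}w_{L'}(u_j)\,d\vec\xi .
\]
By \eqref{alternate}, each of the two products involves at most $n/2$ low gaps. The factor belonging to a high gap is bounded by a constant. The second product is therefore at most $C\min(L',L'^{1/2})^n$.

In the first product use $u_1,\dots,u_n$ as coordinates. They range over a bounded set. If $L\le1$, the integral is at most $CL^n$. If $L\ge1$, a high gap contributes at most $C$ and a low gap at most $CL^{1-H}$, so the integral is at most $CL^{(1-H)n/2}$.
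\end{proof}

The next lemma takes the place of independence.

\begin{lemma}\label{sum}
Let $I_1,\dots,I_M$ be consecutive intervals of equal length. Let $Y_j\in L^n(\Omega)$ be measurable with respect to the increments of $B$ in $I_j$, and suppose that $J_qY_j=0$ for all $q<m$. If $1/2<\theta<1$ and $\theta\ge1-m(1-H)$, then
\[
\Big\|\sum_{j=1}^MY_j\Big\|_n\le C(H,m,n,\theta)\,M^\theta\max_j\|Y_j\|_n.
\]
\end{lemma}

\begin{proof}
We may assume that the intervals have length $1$ and that $\|Y_j\|_n\le1$. Let $\mathcal H_j$ be the Gaussian space spanned by the increments in $I_j$. We first show that, for $U\in\mathcal H_j$ and $U'\in\mathcal H_{j+D}$ with $D\ge2$,
\begin{equation}\label{corr}
|\E[UU']|\le C_0D^{2H-2}\|U\|_2\|U'\|_2.
\end{equation}
It suffices to treat Wiener integrals of step functions, which we translate to functions $f,g$ on $[0,1]$. Then
\[
\E[UU']=H(2H-1)\iint f(x)g(x')(D+x'-x)^{2H-2}dx\,dx'.
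\]
Multiply the kernel by a smooth cutoff equal to $1$ on $[0,1]^2$ and supported in $[-\frac14,\frac54]^2$. The Fourier transform of the result is bounded by
\[
CD^{2H-2}(1+|\xi|)^{-2}(1+|\xi'|)^{-2}.
\]
Since $\|U\|_2^2=c\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$, the Cauchy--Schwarz inequality gives $\int|\hat f(\xi)|(1+|\xi|)^{-2}d\xi\le C\|U\|_2$. The same holds for $g$, and \eqref{corr} follows.

Conditioning $Y_j$ on finitely many elements of an orthonormal basis of $\mathcal H_j$ preserves the hypotheses. By martingale convergence we may thus assume that $Y_j=F_j(N_j)$, where $N_j$ is a finite standard Gaussian vector with entries in $\mathcal H_j$. Splitting the sum into residue classes, we may also restrict it to indices at mutual distance at least $D_*\ge2$, where $(nC_0)^{1/2}D_*^{H-1}\le(n-1)^{-1/2}$.

For such indices $j_1,\dots,j_n$, repetitions allowed, put $D_l=\min_{l'\ne l}|j_l-j_{l'}|$. We claim that
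\begin{equation}\label{product}
|\E[Y_{j_1}\cdots Y_{j_n}]|\le C\prod_{l=1}^n(1+D_l)^{-m(1-H)}.
\end{equation}
This is clear if all the indices coincide. Otherwise, for each value $j$ that occurs, let $n_j$ be its multiplicity and $\Delta_j$ its distance to the nearest other value, and put $\rho_j=(nC_0)^{1/2}\Delta_j^{H-1}$. By \eqref{corr}, the cross-covariance matrix $\Sigma_{jj'}$ of $N_j$ and $N_{j'}$ has operator norm at most $\rho_j\rho_{j'}/n$. So the block matrix with identities on the diagonal and $\Sigma_{jj'}/(\rho_j\rho_{j'})$ off it is positive definite.

Let $(\tilde N_j)$ be centered Gaussian with this covariance, and let the $N_j'$ be standard Gaussian vectors independent of each other and of $(\tilde N_j)$. The family $\rho_j\tilde N_j+(1-\rho_j^2)^{1/2}N_j'$ has the law of $(N_j)$. Mehler's formula and H\"older's inequality now give
\[
\Big|\E\prod_jF_j(N_j)^{n_j}\Big|=\Big|\E\prod_j(T_{\rho_j}F_j^{n_j})(\tilde N_j)\Big|\le\prod_j\|T_{\rho_j}F_j^{n_j}\|_{n/n_j}.
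\]
Every factor is at most $1$. If $n_j=1$, then \eqref{hyper} and the absence of chaoses below $m$ give
\[
\|T_{\rho_j}F_j\|_n\le\|T_{\rho_j\sqrt{n-1}}F_j\|_2\le(\rho_j\sqrt{n-1})^m .
\]
This proves \eqref{product}.

Finally, lower the exponent $m(1-H)$ in \eqref{product} to $1-\theta<1/2$, and sum over $j_1\le\dots\le j_n$. Each $D_l$ is one of the two spacings next to $j_l$. Hence the product is at most a sum of boundedly many terms
\[
\prod_{l=1}^{n-1}(1+j_{l+1}-j_l)^{-e_l(1-\theta)},\qquad e_l\in\{0,1,2\},\quad\sum_le_l=n.
\]
All exponents $e_l(1-\theta)$ are less than $1$. Summing over $j_1$ and the spacings gives at most $CM\prod_lM^{1-e_l(1-\theta)}=CM^{n\theta}$.
\end{proof}

For the low chaoses, write $S^q_u(s)=u^{-q}\wick{(B_s-B_{s-u})^q}$.

\begin{lemma}\label{hermite}
For $1\le q\le Q$, the limit $Z^q_t$ exists in $L^2$ and has a continuous version. Moreover, $\|Z^q_{t+h}-Z^q_t\|_p\le Ch^{1/2}$, and for $0<u\le1$,
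\[
\Big\|\int_t^{t+h}S^q_u(s)\,ds-(Z^q_{t+h}-Z^q_t)\Big\|_2\le Ch^{1/2}u^{1/2-q(1-H)}.
\]
\end{lemma}

\begin{proof}
Here $H\ge2/3$ and $\gamma:=2q(1-H)\le H<1$. For $v,v'\in[u/2,u]$,
\[
\E[S^q_v(s)S^q_{v'}(0)]=q!\Big(\frac{H(2H-1)}{vv'}\int_0^v\int_0^{v'}|s-x+x'|^{2H-2}dx'\,dx\Big)^q .
\]
This is always $O(u^{-\gamma})$. For $|s|\ge2u$ it equals $c|s|^{-\gamma}(1+O(u/|s|))$, with $c$ independent of $v,v'$. The covariance function of the stationary process $S^q_u-S^q_v$ is therefore bounded by $Cu^{-\gamma}(1+|s|/u)^{-1-\gamma}$. It follows that
\[
\Big\|\int_t^{t+h}(S^q_u-S^q_v)\,ds\Big\|_2^2\le Chu^{1-\gamma}.
\]
Summation over dyadic scales proves the convergence and its rate. Taking $u=1$ and using \eqref{hyper} bounds the increments of $Z^q$. Kolmogorov's criterion then gives continuity.
\end{proof}

All our upper bounds come from the following estimate. Put
\[
\ka_b=\frac{3/2-b}H-\frac12,\qquad\text{so that}\qquad \ka_{1/2}=\ka,\quad \ka_b-k=\frac{\beta_k-b}H .
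\]

\begin{proposition}\label{freq}
Let $\phi$ be admissible. Suppose that $b=1/2$, or that $H<2/3$ and $1/2\le b\le1$. Then
\[
\|\phi_\la*(R_{t+h}-R_t)(y)\|_p\le Ch^b\la^{-\ka_b}.
\]
\end{proposition}

\begin{proof}
Let $\Pi=\mathrm{Id}-\sum_{q\le Q}J_q$, which is bounded on $L^p$ by \eqref{hyper}. Since $(Q+1)(1-H)>H/2$, we can fix $\theta$ with
\[
\max\big(\tfrac12,\,1-(Q+1)(1-H)\big)<\theta<1-\tfrac H2 .
\]
Up to a null set, the triangle $\mathcal T=\{t<r<s<t+h\}$ is the union over $j\ge1$ of $2^{j-1}$ squares of side $2^{-j}h$. Each square is the product of the two halves of a dyadic subinterval of $[t,t+h]$. Apply Lemma \ref{rect} to each square, and Lemma \ref{sum} with $m=Q+1$ to each generation. With $L=h/\tau$, we get
\begin{equation}\label{triangle}
\begin{split}
\|\Pi X(\mathcal T)\|_p&\le C\la\tau^2\sum_{j\ge1}2^{j\theta}\min\big((2^{-j}L)^2,(2^{-j}L)^{1-H/2}\big)\\
&\le C\la\tau^2\min(L^2,L^{1-H/2}).
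\end{split}
\end{equation}
The last minimum is at most $L^{(1-H)/2+b}$. The rest of $\DD_{t+h}\setminus\DD_t$ is the rectangle $[0,t]\times[t,t+h]$, which Lemma \ref{rect} covers. Since $\Pi Z^q_t=0$, we obtain
\[
\|\Pi\,\phi_\la*(R_{t+h}-R_t)(y)\|_p\le C\la\tau^2(T/\tau)^{(1-H)/2}(h/\tau)^b=Ch^b\la^{-\ka_b}.
\]

Now let $q\le Q$. For a centered Gaussian variable $N$ and a Schwartz function $F$, one has $J_qF(N)=\E[F^{(q)}(N)]\,\wick{N^q}/q!$. Substituting $u=s-r$ gives
\[
J_q\,\phi_\la*(R_{t+h}-R_t)(y)=\frac{(-1)^q}{q!}\int_0^T\phi_\la*f^{(q)}_{u^{2H}}(y)\,Y_u\,du,
\]
where
\[
Y_u=u^q\Big(\int_t^{t+h}1_{\{s>u\}}S_u^q(s)\,ds-1_{\{u\le1\}}(Z^q_{t+h}-Z^q_t)\Big).
\]
We have $\|Y_u\|_2\le Ch^bu^{qH+1-b}$. Indeed, for $u>1$ the norm is at most $Ch$. For $u\le1$, removing the indicator $1_{\{s>u\}}$ costs at most $Cu^{qH}\min(h,u)$. What remains vanishes if $q=0$. If $q\ge1$, then $b=1/2$ and Lemma \ref{hermite} applies.

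By Fourier inversion,
\begin{equation}\label{heat}
|\phi_\la*f^{(q)}_{u^{2H}}(y)|\le C\la^{q+1}e^{-c\la^2u^{2H}}.
\end{equation}
Integrating in $u$ and using \eqref{hyper}, we conclude that
\begin{equation}\label{lowchaos}
\|J_q\,\phi_\la*(R_{t+h}-R_t)(y)\|_p\le Ch^b\la\tau^{2-b}=Ch^b\la^{-\ka_b}(\la\tau)^{1/2}.
\end{equation}
As $\la\tau\le1$, this completes the proof.
\end{proof}

The next proposition shows that this estimate is attained. For admissible $\phi$ and fixed $t\in(0,T-1]$ and $y$, put
\[
F_\la=\la^\ka\,\phi_\la*R_t(y),\qquad G_\la=\la^\ka\tau^{-1/2}\,\phi_\la*(R_{t+\tau}-R_t)(y).
\]
With $\Theta(\zeta)=\int_\R e^{-\zeta^2|v|^{2H}/2}dv$, also put
\begin{align*}
\sigma^2&=\frac1{2\pi}\int|\hat\phi(\zeta)|^2\,\Theta(\zeta)^2\,d\zeta,\\
V&=\frac1{2\pi}\int|\hat\phi(\zeta)|^2\,\Theta(\zeta)\,\Big|\int_0^1e^{i\zeta B_w}dw\Big|^2d\zeta .
\end{align*}
Both $\sigma^2$ and $\E[V]$ are positive, and $V$ is bounded.

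\begin{proposition}\label{limit}
For every even $n$, the following limits hold weakly in $L^2(\Omega)$ as $\la\to\infty$:
\begin{itemize}
\item[(i)] $F_\la^n\to(n-1)!!\,\sigma^n\alpha_t(y)^{n/2}$;
\item[(ii)] $G_\la^n\to(n-1)!!\,\E[V^{n/2}]\,\Lambda_t(y)^{n/2}$, provided $H<2/3$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{freq}, $F_\la$ and $G_\la$ are bounded in every $L^p$. It is therefore enough to test against the total family $\EE=\exp(W-\E[W^2]/2)$, where $W$ is a finite linear combination of values of $B$. For $U$ in the Gaussian space of $B$,
\begin{equation}\label{tilt}
\E[\EE e^{iU}]=\exp\big(i\E[WU]-\E[U^2]/2\big).
\end{equation}
So \eqref{moment} and \eqref{gaps} remain valid when $\EE$ is inserted in the expectations.

We also need the following consequence of the covariance formula of $B$. For each $z$, the process $v\mapsto\la(B_{z+\tau v}-B_z)$ is an FBM. Its covariances with values of $B$ are $O(\la\tau^{\min(2H,1)})$. Its covariances with the corresponding process at $z'\ne z$ are $O(\la^2\tau^2)$. These bounds are locally uniform and tend to $0$. Thus the rescaled processes at distinct points are asymptotically independent of each other and of $B$.

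\medskip\noindent{\it Proof of (i).}
We first remove a neighborhood of the diagonal. Divide $[0,t]$ into equal intervals $I_1,\dots,I_M$, and let $A$ be the union of the squares $I_j\times I_{j'}$ with $j'\ge j+2$. Then $\DD_t\setminus A$ consists of $M$ triangles and the squares $I_j\times I_{j+1}$. By \eqref{triangle} and Lemma \ref{rect}, $\Pi X$ of each piece has $L^p$ norm at most $C\la^{-\ka}M^{H/2-1}$. Apply Lemma \ref{sum} to the triangles, to the squares with $j$ odd, and to those with $j$ even. The chaoses $q\le Q$ of $F_\la$ tend to $0$ by \eqref{lowchaos}. Those of $\la^\ka X(A)$ tend to $0$ by \eqref{heat}, because $s-r\ge t/M$ on $A$. Therefore
\begin{equation}\label{cut}
\limsup_{\la\to\infty}\|F_\la-\la^\ka X(A)\|_p\le CM^{\theta+H/2-1},
\end{equation}
and the right side tends to $0$ as $M\to\infty$.

The increments over $A$ have the continuous occupation density
\[
\alpha_A(y)=\sum_{j=3}^M\int_{I_j}L^{B_s-y}_{(j-2)t/M}\,ds .
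\]
It is at most $\alpha_t(y)$ and converges to $\alpha_t(y)$ as $M\to\infty$. Its moments of any order, weighted by $\EE$, are given by \eqref{moment} with $\EE$ inserted and $\hat\phi$ replaced by $1$. Indeed, the $u_j$ span all linear forms in $\vec\xi$, so that integral converges absolutely by \eqref{gaps} and \eqref{w}. Hence $f_\eps*\alpha_A(y)$ is bounded in every $L^p$, and we may let $\eps\to0$. The same argument gives the moments of $\alpha_t(y)$, and those of $\Lambda_t(y)$ when all $s_l$ are fixed at $t$. In particular $\alpha_A(y)\to\alpha_t(y)$ in every $L^p$. By \eqref{cut}, it remains to prove for fixed $M$ that
\begin{equation}\label{goal}
\la^{n\ka}\E[\EE X(A)^n]\longrightarrow(n-1)!!\,\sigma^n\,\E[\EE\alpha_A(y)^{n/2}].
\end{equation}

Split \eqref{moment} according to the ordering and to the set of low gaps. The low gaps cut the $2n$ points into $m$ clusters. By \eqref{alternate} each cluster has at least two points, so $m\le n$. Form a multigraph on the clusters, with an edge from the cluster of $r_l$ to that of $s_l$ for each $l$. If there is a loop, some high gap has length at least $t/(2nM)$, and the contribution is exponentially small by \eqref{gaps}.

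Otherwise every connected component has at least two vertices, so the number $m'$ of components is at most $m/2$. The forms $u_j$ at the low gaps are the partial sums of the rows of the oriented incidence matrix, and all the rows add up to zero. These forms therefore have the rank of that matrix, which is $m-m'$. Choose $m-m'$ independent ones and complete them to a coordinate system by some of the $\xi_l$. By \eqref{w}, each high gap contributes $O(\tau)$ and each chosen low form integrates to $O(1)$. Each remaining coordinate ranges over an interval of length $O(\la)$. The contribution to the left side of \eqref{goal} is thus at most
\[
C\la^{n\ka}\tau^{2n-m}\la^{n-m+m'}=C\la^{-(n-m)\ka-(m/2-m')}.
\]
This tends to $0$ unless $m=n$ and $m'=n/2$. In that case the low gaps are the even ones, and $\{1,\dots,n\}$ is split into pairs $P=\{l,l'\}$ such that the clusters are the sets $\{r_l,r_{l'}\}$ and $\{s_l,s_{l'}\}$.

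For such a configuration substitute
\[
\xi_l=\la\zeta_P,\qquad\xi_{l'}=\eta_P-\la\zeta_P,\qquad x_j=\tau v_j\quad(j\text{ odd}).
\]
The Jacobian $\la^{n/2}\tau^n$ cancels $\la^{n\ka}$. The even $u_j$ become forms in $(\eta_P)$ that do not depend on $\la$ and have full rank. The $\zeta_P$, the point $z_1$ and the even $x_j$ stay in bounded sets. So the integrand is dominated by the integrable function
\begin{equation}\label{dom}
C\prod_{j\text{ odd}}e^{-cv_j^{2H}}\prod_{j\text{ even}}e^{-cu_j^2x_j^{2H}}.
\end{equation}

Let $\la\to\infty$ with the new variables fixed. The conditions that the odd gaps be high and the even gaps low eventually hold. The two clusters of $P$ shrink to points $r_P<s_P$. Let $v_P,v_P'$ be their rescaled lengths. By \eqref{tilt} and asymptotic independence, the integrand converges almost everywhere to
\begin{multline*}
\frac1{(2\pi)^n}\,\E\big[\EE e^{i\sum_P\eta_P(y-B_{s_P}+B_{r_P})}\big]\\
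\times\prod_P1_A(r_P,s_P)\,|\hat\phi(\zeta_P)|^2e^{-\zeta_P^2(v_P^{2H}+v_P'^{\,2H})/2}.
\end{multline*}
Summing over the orders inside the clusters extends the integrals in $v_P,v_P'$ to $\R$. Summing over the orders of the clusters extends the integral in $(r_P,s_P)$ to $A^{n/2}$. Hence each of the $(n-1)!!$ pairings contributes $\sigma^n\E[\EE\alpha_A(y)^{n/2}]$, which proves \eqref{goal}.

\medskip\noindent{\it Proof of (ii).}
Both $X(\{t<r<s<t+\tau\})$ and $\tau\,\phi_\la*g_0(y)$ are bounded by $C\la\tau^2$, the latter by \eqref{heat}. Consequently
\[
G_\la=(\la\tau)^{-1/2}\int_0^1\int_0^t\phi_\la(y-B_{t+\tau w}+B_r)\,dr\,dw+O\big((\la\tau)^{1/2}\big).
\]
Expand the $n$-th moment of the main term as in \eqref{moment}. At the cost of a factor $n!$, assume that $r_1<\dots<r_n<r_{n+1}:=t$. In \eqref{gaps} keep only the gaps $x_j=r_{j+1}-r_j$, $j\le n$. Their coefficients $u_j=\xi_1+\dots+\xi_j$ form a coordinate system.

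Integration in $(x_j,u_j)$ gives $O(\la\tau)$ for a high gap and $O(1)$ for a low one. A configuration with $m$ low gaps thus contributes $O((\la\tau)^{n/2-m})$. The first gap is high and no two low gaps are adjacent. So $m\le n/2$, with equality only when the low gaps are the even ones.

In that case make the same substitution as before, with the pairs $P=\{2j-1,2j\}$. The Jacobian is now $(\la\tau)^{n/2}$, and \eqref{dom} again dominates. The integrand converges to
\begin{multline*}
\frac1{(2\pi)^n}\,\E\big[\EE e^{i\sum_P\eta_P(y-B_t+B_{r_P})}\big]\;\E\Big[\prod_{P=\{l,l'\}}e^{i\zeta_P(B_{w_{l'}}-B_{w_l})}\Big]\\
\times\prod_P|\hat\phi(\zeta_P)|^2e^{-\zeta_P^2v_P^{2H}/2}.
\end{multline*}
Here $v_P>0$ and the $r_P$ are ordered. The integral is therefore
\[
\frac{1}{2^{n/2}(n/2)!}\,\E[V^{n/2}]\;\E[\EE\Lambda_t(y)^{n/2}].
\]
Multiplication by $n!$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
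Choose $\chi$ such that $\hat\chi$ is smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define the admissible function $\psi$ by $\hat\psi(\xi)=\hat\chi(\xi)-\hat\chi(2\xi)\ge0$. From now on $\la$ runs over $2,4,8,\dots$. Since $R_t$ is bounded and continuous,
\begin{equation}\label{LP}
R_t=\chi*R_t+\sum_\la\psi_\la*R_t
\end{equation}
pointwise. Every $y$-derivative of $\chi*R_t$ has time increments bounded by $C\sum_{q\le Q}|Z^q_{t+h}-Z^q_t|$. This term thus has all the regularity claimed, and it is Lipschitz in $t$ when $H<2/3$.

\medskip\noindent{\it Upper bounds.}
Fix $K>0$. For a $C^1$ function $F$, the fundamental theorem of calculus on intervals of length $1/\la$ gives
\[
\sup_{|y|\le K}|F(y)|^p\le C\la\int_{|y|\le K+1}\big(|F|^p+\la^{-p}|F'|^p\big)\,dy .
\]
Also, the $a$-H\"older seminorm of $F$ on $[-K,K]$ is at most $2\la^a\sup|F|+\la^{a-1}\sup|F'|$. Let $\mathcal C=C^{k,a}([-K,K])$, where $a=0$ is allowed and means $C^k$. Applying Proposition \ref{freq} to $\psi,\psi',\dots,\psi^{(k+2)}$, we get
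\[
\big\|\,\|\psi_\la*(R_{t+h}-R_t)\|_{\mathcal C}\big\|_p\le Ch^b\la^{k+a+1/p-\ka_b}
\]
for every $b$ allowed there. Recall that $R_0=0$. By Kolmogorov's criterion for Banach-valued processes \cite[Thm I.2.1]{RY}, the norm of $\psi_\la*R$ in $C^{b-2/p}([0,T];\mathcal C)$ is bounded in $L^p$ by $C\la^{k+a+1/p-\ka_b}$. If $k+a<\ka_b$ and $p$ is large, the series in \eqref{LP} therefore converges absolutely in that space, a.s.\ and in $L^p$.

The choice $b=1/2$ proves that $R^{(k)}$ exists and is continuous, and gives the first assertion of (ii). The choice $a=0$, with $b$ close to $\min(\beta_k,1)$, gives the first assertion of (iii) for all orders below $1$.

It remains to treat the order $1$ when $\beta_k>1$, that is, when $k<\ka_1$. For admissible $\phi$ let
\[
U_t(y)=\partial_t\,\phi_\la*R_t(y)=\int_0^t\phi_\la(y-B_t+B_r)\,dr-\phi_\la*g_0(y).
\]
Proposition \ref{freq} and Fatou's lemma give $\|U_t(y)\|_p\le C\la^{-\ka_1}$. Directly from the formula, $\|U_{t+h}(y)-U_t(y)\|_p\le C\la^2h^H$. Hence, for $0<\gamma<1$,
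\[
\|U_{t+h}(y)-U_t(y)\|_p\le C\la^{2\gamma-(1-\gamma)\ka_1}h^{\gamma H}.
\]
Take $\gamma$ small and then $p$ large. The preceding argument shows that $\sum_\la\sup_{t\le T,|y|\le K}|\partial_t\partial_y^k\,\psi_\la*R_t(y)|$ is in $L^p$. This is the required Lipschitz bound.

To finish (i), split $R_t$ by a smooth compactly supported cutoff equal to $1$ on $[-K-1,K+1]$. For the inner part, convolution with $f_\eps^{(k)}$ converges uniformly to the $k$-th derivative. It is dominated by a local $C^k$ norm of $R$, which has all moments. On $[-K,K]$ the outer part contributes at most
\[
\sup_{|x|\ge1}|f^{(k)}_\eps(x)|\;\sup_{t\le T}\int|R_t(z)|\,dz,
\]
which tends to $0$ a.s.\ and in $L^p$.

\medskip\noindent{\it Lower bounds.}
Suppose that random variables $\Xi_\la$ and $Y\ge0$ satisfy
\begin{equation}\label{crit}
\liminf_{\la\to\infty}\E[1_\Gamma\,\Xi_\la^n]\ge(n-1)!!\,\E[1_\Gamma Y^{n/2}]
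\end{equation}
for all events $\Gamma$ and all even $n$. Then $\sup_\la|\Xi_\la|=\infty$ a.s.\ on $\{Y>0\}$. Indeed, for $\Gamma=\{\sup_\la|\Xi_\la|\le K,\ Y\ge1/K\}$ we get $(n-1)!!\,\mathbf P(\Gamma)\le K^{3n/2}$ for all even $n$, which forces $\mathbf P(\Gamma)=0$. By Proposition \ref{limit} and Jensen's inequality, \eqref{crit} holds for $F_\la$ with $Y=\sigma^2\alpha_t(y)$, and for $G_\la$ with $Y=\E[V]\Lambda_t(y)$.

If the upper limit in (ii) is finite, then the bounded function $R_t$ differs from its Taylor polynomial of degree $k$ at $y$ by $O(|z-y|^{k+a})$ on all of $\R$. An admissible function annihilates polynomials, so $F_\la=O(\la^{\ka-k-a})$. For $a\ge\ka-k$ this makes $F_\la$ bounded, which a.s.\ does not happen on $\{\alpha_t(y)>0\}$. This proves (ii).

For (iii), take $\phi=\psi^{(k)}$, so that
\[
G_\la=\tau^{-\beta_k}\,\psi_\la*(R^{(k)}_{t+\tau}-R^{(k)}_t)(y).
\]
The function $R^{(k)}$ is bounded on $[0,T]\times\R$, since it equals $-tg_0^{(k)}$ outside a random compact set. The part of the convolution outside any neighborhood of $y$ thus decays faster than every power of $\la$. A uniform H\"older condition of order $b\ge\beta_k$ near $(t,y)$ would therefore make $G_\la$ bounded. This a.s.\ does not happen on $\{\Lambda_t(y)>0\}$.

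Finally, let $\beta_k<1$, and note that $\beta_k>1/2$ because $k<\ka$. Expand
\[
\Xi_\la=\tau^{-\beta_k}\big(R^{(k)}_{t+\tau}(y)-R_t^{(k)}(y)\big)
\]
by \eqref{LP}. The term with $\chi$ is $O(\tau^{1-\beta_k})$. By Proposition \ref{freq} with $b=1/2$ and $b=1$, the term of frequency $2^j\la$ has $L^n$ norm at most
\[
C\min\big(2^{j(1/2-\beta_k)/H},\,2^{j(1-\beta_k)/H}\big)\le C2^{-c|j|}.
\]
For large $\la$, the terms with $|j|\le N$ add up to the variable $G_\la$ associated with
\[
\hat\phi(\xi)=(i\xi)^k\sum_{|j|\le N}\hat\psi(2^{-j}\xi).
\]
The corresponding $V_N$ satisfies $V_N\ge V_0$, because $\hat\psi\ge0$. Proposition \ref{limit}(ii) gives
\[
\liminf_{\la\to\infty}\|1_\Gamma\,\Xi_\la\|_n\ge\Big((n-1)!!\,\E[V_0]^{n/2}\,\E[1_\Gamma\Lambda_t(y)^{n/2}]\Big)^{1/n}-C2^{-cN}.
\]
Letting $N\to\infty$ yields \eqref{crit} with $Y=\E[V_0]\Lambda_t(y)$, and with it the last assertion of (iii).
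\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), the time regularity holds because $\partial_t\alpha=\Lambda$ is continuous. The space regularity follows from \eqref{gq}, \eqref{expansion} and Theorem \ref{main}(ii), since $\min(1/H-1,1)<\ka$.

For (ii), we have $Q=0$ and $\ka>1$. The functions $f_\eps'*g_0(y)=\int_0^1f'_{\eps+u^{2H}}(y)\,du$ converge to $g_0'(y)$ for $y\ne0$ and vanish at $y=0$. Set $g_0'(0)=0$. By Theorem \ref{main}(i), the limit defining $\dslt(y)$ exists a.s.\ and in $L^p$, and
\[
\dslt(y)=tg_0'(y)+R_t'(y).
\]
The two renormalized processes are thus $R_t'-\E[R_t']$ and $R_t'-t\E[R_1']$. They have the regularity of $R'$, because its H\"older constants are integrable. They have no more, because $\E[R_t'(y)]$ is smooth in $y$ and Lipschitz in $t$ away from $y=0$, where the lower bounds of the theorem apply. By \eqref{gq}, the compactly supported function $\alpha_t$ is absolutely continuous with derivative $\dslt$. Integrating $\int g'\alpha_t$ by parts gives \eqref{occ}.

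For (iii), note that $\ka\le1$. Apply Theorem \ref{main}(ii) with $k=0$ and $a=1$ at all rational $y\ne0$.
\end{proof}

\section*{Appendix: Higher dimensions}

Let $B$ now have $d\ge2$ independent FBM coordinates. Let $\mu_t$ be the image of Lebesgue measure on $\DD_t$ under $(r,s)\mapsto B_s-B_r$. The renormalized self-intersection local time at the single point $y=0$ is studied in \cite{HN,HNS}, and \cite{Yu} gives spatial regularity below $1/H-d$ when $Hd<1$. Our method gives the larger exponent
\[
\ka^*=\min\Big(\frac1H-\frac d2,\ \frac3{2H}-d,\ \frac2H-1-d\Big)
\]
after centering. We do not prove matching lower bounds in this case.

\begin{propA}
Suppose that $\ka^*>0$, that is, $H<\min(\frac3{2d},\frac2{d+1})$. Then a.s.\ $\mu_t-\E[\mu_t]$ has a density for every $t$. Its spatial derivatives of each order $k<\ka^*$ have all moments and are locally jointly H\"older continuous in $(t,y)$. In $y$, every order $a\in(0,1]$ with $a<\ka^*-k$ is allowed.
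\end{propA}

\begin{proof}
Take $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $\phi_\la=\la^d\phi(\la\,\cdot)$, and put $\rho=\frac12-\frac{Hd}4>0$. In the proof of Lemma \ref{rect}, separate the two products by the Cauchy--Schwarz inequality. Both $(u_1,\dots,u_n)$ and $(u_n,\dots,u_{2n-1})$ are coordinate systems, and $\int_{\R^d}w_L^2=CL^{2-Hd}$. Hence
\[
\|X(I\times I')\|_p\le C\la^d\tau^2\min(L,L^\rho)\min(L',L'^\rho).
\]
Lemma \ref{sum} is unchanged, since \eqref{corr} extends to independent coordinates by the Cauchy--Schwarz inequality. Apply it with $m=1$ and $\max(\frac12,H,2\rho)<\theta<1$. As in \eqref{triangle}, the centered contribution of the triangle is at most
\[
C\la^d\tau^2\sum_{j\ge1}2^{j\theta}\min\big((2^{-j}h/\tau)^2,(2^{-j}h/\tau)^{2\rho}\big)\le C\la^d\tau^2(h/\tau)^\theta .
\]
The rectangle $[0,t]\times[t,t+h]$ contributes at most $C\la^d\tau^{2-2\rho}h^\rho$. With $\bar\mu_t=\mu_t-\E[\mu_t]$, we obtain
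\[
\|\phi_\la*(\bar\mu_{t+h}-\bar\mu_t)(y)\|_p\le Ch^\rho\la^{d-(2-\theta)/H}.
\]
As $\theta$ decreases to its lower limit, $(2-\theta)/H-d$ increases to $\ka^*$. The series \eqref{LP} for $\bar\mu_t$ converges to $\bar\mu_t$ in the sense of distributions. The upper bound argument of Theorem \ref{main}, with $\la^{d/p}$ in place of $\la^{1/p}$ from Sobolev's inequality, shows that it also converges in $C^{\rho-2/p}([0,T];C^{k,a}([-K,K]^d))$, a.s.\ and in $L^p$, whenever $k+a<\ka^*$ and $p$ is large.
\end{proof}

\end{document}
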